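\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\opt}{\mathrm{opt}}

\title{A Simple Approximation Scheme for Deadline TSP\\ in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deadline TSP asks for a walk from a given start vertex that reaches as many vertices as possible on time. Ren and Salavatipour proved that, in a metric of constant doubling dimension $\kappa$ with integer distances at most $\Delta$, a $(1+\eps)$-approximation can be found in time $n^{O((\log\Delta/\eps)^{2\kappa+2})}$. We give a short, self-contained proof of their theorem. After discarding a few vertices, we put the rest in a linear order in which some near optimum path crosses every cut only a few times. One left-to-right dynamic program finds the best path of this kind. The algorithm is deterministic, violates no deadline, and runs in time $2^{O((\log\Delta)^{\kappa+3}/\eps^{\kappa+1})}$, which is within the original bound.
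\end{abstract}

\section{Introduction}

We consider \emph{deadline TSP}, a version of the Traveling Salesman Problem in which a customer counts only if served on time. The input is an $n$-vertex metric $(V,d)$, such as the shortest-path metric of a weighted graph, together with a start vertex $s$ and deadlines $D(v)\ge0$. A walk leaves $s$ at time $0$ and moves at unit speed. We want to maximize the number of distinct vertices $v$ that it reaches by time $D(v)$. When all deadlines are equal this is \emph{rooted orienteering}.

The usual approximation schemes for TSP in doubling metrics make the tour slightly longer, so that it passes between clusters only through a few portals \cite{Talwar}. With deadlines this is a problem, since a small detour can make all later customers late. Ren and Salavatipour \cite{RS} overcame it and obtained the first approximation scheme for deadline TSP in these metrics. They bound the cost of the detours by the $\mu$-excess of Chen and Har-Peled \cite{CH}, treating sparse and dense clusters separately in a tree of many independent random decompositions. Their algorithm guesses a sequence of vertices and budgets along the optimum. It then solves an orienteering problem with multiple groups, legs and paths. This is the only earlier proof of the result that we know of.

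\subsection{Our Results and Techniques}

We give a new proof of the main theorem of \cite{RS} (Theorem 4 of the arXiv version), with a deterministic algorithm and a smaller running time. As in that paper, $\kappa$ is a constant and the $O(\cdot)$ notation may hide factors depending on it.

\begin{theorem}\label{thm:main}
Consider an instance of deadline TSP on a metric of doubling dimension $\kappa$ whose distances are integers between $1$ and $\Delta$, where $\Delta\ge2$. For every $0<\eps\le1$, a deterministic algorithm finds a path from $s$ that reaches at least $\opt/(1+\eps)$ vertices by their deadlines. Its running time is
\[
2^{O((\log\Delta)^{\kappa+3}/\eps^{\kappa+1})}\;\le\; n^{O((\log\Delta/\eps)^{2\kappa+2})}.
\]
\end{theorem}

The proof never makes a path longer. We impose structure on the optimum only by deleting vertices and by replacing subpaths with shortest ones. There are no detours to pay for, so we need no portals, no $\mu$-excess, no sparse and dense cases, and no repeated random decompositions. The optimum is cut into pieces only in the analysis, and the algorithm does not have to guess the pieces or their budgets. We use no result from the literature as a black box.

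Section~\ref{sec:prel} fixes notation and Section~\ref{sec:scheme} proves Theorem~\ref{thm:main}. At the end we also recover the bicriteria version for rational distances given in \cite{RS}. We do not treat that paper's separate results on $k$-stroll, point-to-point orienteering and bounded treewidth.

\subsection{Related Works}

In general metrics, orienteering has constant-factor approximations \cite{Blum,BBCM}, and in Euclidean space of fixed dimension it has a PTAS \cite{CH}. For deadline TSP in general metrics, Bansal et al.\ \cite{BBCM} gave an $O(\log n)$-approximation. Zhao and Xiao \cite{ZX} recently obtained the ratio $O(\sqrt{\log n/\log\log n})$, even with time windows. For integer distances, Friggstad and Swamy \cite{FS} achieved a constant ratio in time $n^{O(\log(n\Delta))}$.

Each step of our proof has a precedent. The excess of a path comes from Blum et al.\ \cite{Blum}. Friggstad and Swamy \cite{FS} cut the optimum into pieces of geometrically growing excess and shortcut early pieces to pay for delays in later ones. Ren and Salavatipour \cite{RS} refined this so that only an $\eps$ fraction of the vertices is lost. Lemma~\ref{lem:blocks} is a greedy form of their idea that uses only the ordinary excess.

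Keeping only the points that are far from cluster boundaries at every scale is the method of Mendel and Naor \cite{MN}. Lemma~\ref{lem:order} carries it out with the shifting technique of Hochbaum and Maass \cite{HM}. Orders of the kind it produces appear in the study of monotone metric spaces \cite{NZ} and of locality-sensitive orderings \cite{FL}.

Lemma~\ref{lem:width} is a version of the packing property of optimal tours, which underlies exact algorithms for Euclidean TSP \cite{Kann,SW,dBBKK}. We prove it by the classical 2-opt exchange, as used for example in \cite{CKT}. The dynamic program is a standard sweep over cuts, applied to time-stamped edges. Our contribution is to show that these elementary tools together suffice for Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

Logarithms are to base $2$, and $\delta=\lceil\log\Delta\rceil$. We write $B(v,\rho)=\{u\in V: d(u,v)\le\rho\}$. Doubling dimension $\kappa$ means that every ball can be covered by at most $2^\kappa$ balls of half its radius. We assume $n\ge2$. Then $\kappa\ge1$: if $u,v$ is a closest pair, the ball $B(u,d(u,v))$ contains both, while balls of half its radius are singletons.

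\begin{proposition}\label{prop:pack}
Let $\rho>0$ and $\beta\ge1$. A set whose pairwise distances exceed $\rho$ has at most $(4\beta)^\kappa$ points in any ball of radius $\beta\rho$.
\end{proposition}
\begin{proof}
Halving the radius $\lceil\log 2\beta\rceil$ times covers the ball by at most $(4\beta)^\kappa$ balls of radius at most $\rho/2$. Each of them contains at most one point of the set.
\end{proof}

Taking $\rho=1/2$ gives $n\le(8\Delta)^\kappa$, so $\log(n\Delta)=O(\delta)$. For an integer $i$, let $N_i\subseteq V$ be a maximal set whose pairwise distances exceed $2^i$, chosen greedily. Every vertex is within distance $2^i$ of $N_i$, and $N_i=V$ for $i<0$.

A \emph{path} $P$ is a nonempty sequence of distinct vertices. It has $|P|$ vertices and length $\|P\|\le n\Delta$, and $P_{uv}$ is its subpath from $u$ to $v$. The \emph{excess} of a path from $x$ to $y$ is $\calE(P)=\|P\|-d(x,y)$. A path is \emph{tight} if no shorter path has the same first vertex, last vertex and vertex set.

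A path $P$ is \emph{feasible} if it starts at $s$ and $\|P_{sv}\|\le D(v)$ for all $v\in P$. By the triangle inequality, skipping a visit delays no later visit. Hence $\opt$ is the largest number of vertices on a feasible path, and deleting vertices other than $s$ from a feasible path keeps it feasible.

\begin{definition}
Let $U=(u_1,\dots,u_r)$ be a linearly ordered subset of $V$. For $0\le j\le r$, an edge with both ends in $U$ \emph{crosses cut $j$} if exactly one end is in $\{u_1,\dots,u_j\}$. The \emph{width} of a path in $U$ is the largest number of its edges that cross a single cut. For $\lambda\ge1$, we call $U$ \emph{$\lambda$-monotone} if
\[
d(u,z)\le\lambda\, d(u,v)
\]
whenever $z$ lies between $u$ and $v$ in the order. Here $u$ may come before or after $v$, and $z$ may equal either of them.
\end{definition}

\section{An Approximation Scheme for Deadline TSP}\label{sec:scheme}

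\paragraph{Overview.} Fix an integer $\mu\ge1$, which will be about $2/\eps$. By giving up a $1/\mu$ fraction of the optimum, we can work in a monotone set (Lemma~\ref{lem:order}). In such a set every tight path has small width (Lemma~\ref{lem:width}). The optimum need not be tight, because deadlines constrain the order of its visits. However, by giving up another $1/\mu$ fraction we can turn it into a few tight paths joined end to end (Lemma~\ref{lem:blocks}). So some near optimum path has small width, and the best path of small width can be found exactly (Lemma~\ref{lem:dp}).

\subsection{Structural Theorem}

\begin{lemma}\label{lem:order}
In time polynomial in $n$, $\delta$ and $\mu$ we can compute a number $\lambda=O(\mu\delta)$ and a nonempty list of $O(\mu\delta)$ ordered subsets of $V$ with the following properties. Every set on the list contains $s$ and is $\lambda$-monotone, and every vertex is missing from at most a $1/\mu$ fraction of the list.
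\end{lemma}

\begin{proof}
Let $K=\lceil 8^\kappa\rceil(\delta+2)$, $L=(\mu+1)K$ and $\lambda=8L$. Consider a \emph{shift} $a\in\{0,\dots,L-1\}$. For each \emph{level} $i\in\{-1,0,\dots,\delta\}$ and each $p\in N_i$, take the ball $B(p,(1+a/L)2^i)$. The \emph{rim} of this ball is the set of vertices $v$ with
\[
\Bigl(1+\frac aL\Bigr)2^i<d(p,v)\le\Bigl(1+\frac{a+1}L\Bigr)2^i .
\]
Let $U_a$ be the set of vertices that lie in no rim.

For fixed $i$ and $p$, a vertex $v$ lies in the rim for at most one shift, and only if $d(p,v)\le2^{i+1}$. By Proposition~\ref{prop:pack}, at most $8^\kappa$ points $p\in N_i$ are that close to $v$. So each vertex is missing from at most $K$ of the sets $U_a$. Our list consists of the sets $U_a$ that contain $s$. There are at least $L-K=\mu K$ of them, which gives the required fraction.

It remains to order $U_a$. The balls of each level cover $V$. Those of level $\delta$ equal $V$, and those of level $-1$ are singletons. Enumerate all the balls from the highest level to the lowest, and give each vertex the $0/1$ string that records which of them contain it. These strings are distinct. Order $U_a$ lexicographically by them.

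Let $z$ lie between $u$ and $v$, where we may assume $u\ne v$. Let $i<\delta$ be the level of the first ball that contains exactly one of $u,v$. The other one is outside both this ball and its rim, so $d(u,v)>2^i/L$. The strings of $u$ and $v$ agree on all levels above $i$. Strings with a common prefix are consecutive in lexicographic order, so the string of $z$ agrees with them on these levels too. Thus a ball of level $i+1$ that contains $u$ also contains $z$. Its radius is less than $2^{i+2}$, so $d(u,z)<2^{i+3}<8L\,d(u,v)$.
\end{proof}

\begin{lemma}\label{lem:width}
A tight path in a $\lambda$-monotone set has width at most $(\delta+1)(480\lambda)^\kappa$.
\end{lemma}

\begin{proof}
Direct the edges along the path. Fix a cut $j\ge1$ and let $z=u_j$. If an edge $(u,v)$ crosses this cut then $z$ lies between its ends, so $d(u,z)\le\lambda\,d(u,v)$. Every edge satisfies
\[
2^{i+1}<d(u,v)\le2^{i+2}
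\]
for one of the $\delta+1$ values $i=-2,\dots,\delta-2$. It suffices to show that for each $i$ there are at most $(480\lambda)^\kappa$ such crossing edges.

Label each of them by a pair $p,p'\in N_i$ with $d(u,p)\le2^i$ and $d(v,p')\le2^i$. Then $d(z,p)\le5\lambda\cdot2^i$ and $d(p,p')\le6\cdot2^i$. By Proposition~\ref{prop:pack} there are at most $(20\lambda)^\kappa\cdot24^\kappa=(480\lambda)^\kappa$ possible labels. Suppose an edge $(u,v)$ and a later edge $(u',v')$ had the same label. Then
\[
d(u,u')+d(v,v')\le2^{i+1}+2^{i+1}<d(u,v)+d(u',v').
\]
Reversing the subpath from $v$ to $u'$ would give a shorter path with the same ends and the same vertices, contradicting tightness.
\end{proof}

The next lemma holds in every metric with integer distances in $[1,\Delta]$.

\begin{lemma}\label{lem:blocks}
For every feasible path $P$ there is a feasible path $Q$ that uses only vertices of $P$, has $|Q|\ge(1-1/\mu)|P|$, and consists of at most $\mu(\log(n\Delta)+2)$ tight paths joined by single edges.
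\end{lemma}

\begin{proof}
We cut $P$ into consecutive vertex-disjoint subpaths, called \emph{blocks}, in rounds $i=0,1,2,\dots$. Round $i$ forms $\mu$ blocks. Each starts at the first unused vertex of $P$ and is extended for as long as its excess stays below $2^i$. We stop when $P$ is used up, so the last round may have fewer blocks. Since distances are integers:
\begin{enumerate}
\item[(a)] a block of round $i$ has excess at most $2^i-1$;
\item[(b)] if round $i$ is not the last, then each of its blocks, extended by the next vertex of $P$, has excess at least $2^i$.
\end{enumerate}
By (b), every round $i$ but the last has $2^i\le\|P\|\le n\Delta$. So there are at most $\log(n\Delta)+2$ rounds.

In every round but the last, choose a block with the fewest vertices and delete all its vertices except the first. Replace every other block of $P$ by a tight path with the same first vertex, last vertex and vertex set. The resulting path $Q$ starts at $s$ and has the required form, as a single vertex is a tight path. Each round loses at most a $1/\mu$ fraction of its vertices, so $|Q|\ge(1-1/\mu)|P|$.

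We now check that $Q$ reaches each of its vertices no later than $P$ does. The travel time from the first vertex of a block to the first vertex of the next block never increases. For the block chosen in round $i$, it drops by at least $2^i$, by (b). So if $R$ is a block of round $i$ with first vertex $x$, then
\begin{equation}\label{eq:early}
\|Q_{sx}\|\le\|P_{sx}\|-(1+2+\dots+2^{i-1})=\|P_{sx}\|-(2^i-1).
\end{equation}
If $R$ was chosen, $x$ is its only remaining vertex and we are done. Otherwise let $y$ be its last vertex and let $v\in R$. Using $\|Q_{xy}\|\le\|R\|$, the triangle inequality and (a),
\begin{equation}\label{eq:delay}
\|Q_{xv}\|\le\|R\|-d(v,y)=\calE(R)+d(x,y)-d(v,y)\le\calE(R)+d(x,v)\le(2^i-1)+\|P_{xv}\|.
\end{equation}
Adding \eqref{eq:early} and \eqref{eq:delay} gives $\|Q_{sv}\|\le\|P_{sv}\|\le D(v)$.
\end{proof}

With $\lambda$ as in Lemma~\ref{lem:order}, set
\[
q=\Bigl\lceil\mu\bigl(\log(n\Delta)+2\bigr)\bigl((\delta+1)(480\lambda)^\kappa+1\bigr)\Bigr\rceil=O(\mu^{\kappa+1}\delta^{\kappa+2}).
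\]

\begin{theorem}[structure theorem]\label{thm:structure}
Some set on the list of Lemma~\ref{lem:order} contains a feasible path $Q$ of width at most $q$ with $|Q|\ge(1-1/\mu)^2\,\opt$.
\end{theorem}

\begin{proof}
Let $P^*$ be an optimum feasible path. By averaging, some set $U$ on the list contains at least $(1-1/\mu)\,\opt$ of its vertices. Delete the other vertices from $P^*$. Since $s\in U$, this leaves a feasible path in $U$, to which we apply Lemma~\ref{lem:blocks}. The resulting path $Q$ has the required size. By Lemma~\ref{lem:width}, each of its tight paths, together with the edge that follows it, crosses any cut at most $(\delta+1)(480\lambda)^\kappa+1$ times. So $Q$ has width at most $q$.
\end{proof}

\subsection{Finding a Near Optimum Solution}

We stamp each edge with its departure time. Both deadlines and connectivity can then be checked one vertex at a time.

\begin{lemma}\label{lem:dp}
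Given an ordered set $U=(u_1,\dots,u_r)$ containing $s$ and an integer $q\ge1$, we can find a feasible path in $U$ with the most vertices, among those of width at most $q$, in time $(n\Delta)^{O(q)}$.
\end{lemma}

\begin{proof}
A \emph{timed edge} is a triple $(u,v,t)$, where $u,v\in U$ are distinct, $v\ne s$, $t\in\{0,\dots,n\Delta\}$ and $t+d(u,v)\le D(v)$. It \emph{leaves} $u$ at time $t$ and \emph{enters} $v$ at time $t+d(u,v)$. A set $F$ of timed edges is \emph{consistent at $v$} if:
\begin{itemize}
\item at most one edge of $F$ enters $v$, and at most one leaves $v$;
\item if an edge of $F$ leaves $v$ at time $t$, then an edge of $F$ enters $v$ at time $t$, or else $v=s$ and $t=0$.
\end{itemize}
The edges of a feasible path, stamped with their departure times, form a set that is consistent at every vertex. Conversely, let $F$ be consistent at every vertex, and trace backwards from any of its edges. The times strictly decrease, so we arrive at an edge leaving $s$ at time $0$. As at most one edge leaves each vertex, all of $F$ lies on a single walk from $s$, and the stamps are the true departure times. The walk repeats no vertex, because at most one edge enters each vertex and none enters $s$. So it is a feasible path with $|F|+1$ vertices. Our task is therefore to find a largest everywhere consistent set $F$ with at most $q$ edges crossing each cut.

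A \emph{state} at cut $j$ is a set of at most $q$ timed edges, all crossing cut $j$. The only state at cuts $0$ and $r$ is $\emptyset$. A state $X$ at cut $j-1$ and a state $Y$ at cut $j$ are \emph{compatible} if they differ only in edges incident with $u_j$, and $X\cup Y$ is consistent at $u_j$. Set $A[0,\emptyset]=0$ and
\[
A[j,Y]=\max\bigl\{A[j-1,X]+|Y\setminus X| \;:\; X\text{ is compatible with }Y\bigr\},
\]
where $\max\emptyset=-\infty$. Then $A[r,\emptyset]$ is the maximum of $\sum_j|X_j\setminus X_{j-1}|$ over all sequences of states $X_0,\dots,X_r$ in which consecutive states are compatible.

These sequences correspond exactly to the sets $F$ under consideration. Given $F$, let $X_j$ be its edges that cross cut $j$; consecutive states are then compatible. Given a sequence, let $F=\bigcup_jX_j$. An edge with ends $u_a,u_b$, where $a<b$, crosses precisely the cuts $a,\dots,b-1$. By compatibility it belongs to all of $X_a,\dots,X_{b-1}$ or to none of them. Hence $X_j$ is the set of edges of $F$ crossing cut $j$, and $|F|=\sum_j|X_j\setminus X_{j-1}|$. Moreover, $X_{j-1}\cup X_j$ contains every edge of $F$ incident with $u_j$, so $F$ is consistent at $u_j$.

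Tracing back from $A[r,\emptyset]$ thus yields the desired path. There are at most $n^2(n\Delta+1)$ timed edges, hence $(n\Delta)^{O(q)}$ states, and the table can be filled in time $(n\Delta)^{O(q)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu=\lceil2/\eps\rceil+2$. Compute the list of Lemma~\ref{lem:order}, apply Lemma~\ref{lem:dp} to each set on it, and return the path with the most vertices. This path is feasible, and by Theorem~\ref{thm:structure} it has at least
\[
(1-1/\mu)^2\,\opt\ge(1-2/\mu)\,\opt\ge\opt/(1+\eps)
\]
vertices. Since $\log(n\Delta)=O(\delta)$, the running time is $(n\Delta)^{O(q)}=2^{O(\delta^{\kappa+3}/\eps^{\kappa+1})}$. Finally, $\kappa\ge1$ gives $\kappa+3\le2\kappa+2$, so this is at most $n^{O((\log\Delta/\eps)^{2\kappa+2})}$.
\end{proof}

\paragraph{Bicriteria approximation for rational distances.}
Suppose the distances are rationals in $[1,\Delta]$. With $\mu$ as above, let $d'=\lceil\mu d\rceil$ and $D'=(\mu+1)D$. Then $d'$ is an integer metric with $\mu d\le d'\le(\mu+1)d$. A path that is feasible for $(d,D)$ is feasible for $(d',D')$. A path that is feasible for $(d',D')$ reaches each of its vertices $v$ by time $(1+\eps)D(v)$ under $d$.

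Our lemmas use the doubling property only through Proposition~\ref{prop:pack}. Since $\mu d\le d'\le2\mu d$, that proposition holds for $d'$ with $(8\beta)^\kappa$ in place of $(4\beta)^\kappa$. After adjusting the constants, we can therefore run the algorithm on $(d',D')$ with $2\mu\Delta$ in place of $\Delta$. This gives a $(1+\eps,1+\eps)$-approximation in time $2^{O((\log\Delta)^{\kappa+3}/\eps^{\kappa+2})}$, which is again within the bound of \cite{RS}.

\end{document}
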